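# Poisson structures on Fano 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Poisson structures on smooth Fano 3-folds of arbitrary Picard rank. Each one comes from a closed 1-form with anticanonical poles, from the orbits of a two-dimensional group, or from a foliation on the base of a ruling. We deduce that every member of 84 of the 105 deformation families is Poisson, and that the other 21 families contain exactly two Poisson 3-folds.

## 1. Introduction

The purpose of this paper is to solve the Jacobi identity for bivector fields on all Fano 3-folds.

**Poisson Fano 3-folds.** For a Fano 3-fold $X$ one has
$$\mathrm{HH}^2(X)\cong \mathrm H^1(X,\mathrm T_X)\oplus \mathrm H^0(X,\textstyle\bigwedge^2\mathrm T_X).$$
The second summand consists of the first-order noncommutative deformations. The equation $[\pi,\pi]=0$ cuts out the cone $\operatorname{Pois}(X)$ of Poisson structures in it.

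For $\mathbb P^3$ this cone is known by the work of Cerveau–Lins Neto [CLN]. Loray–Pereira–Touzet [LPT13] treated all 17 families of Picard rank 1. For the other 88 families the problem is posed in [Py, §3.4], and Belmans–Fatighenti–Tanturri [BFT] took a first step by computing the dimensions of the spaces of bivectors.

**The classification.** Using $\bigwedge^2\mathrm T_X\cong\Omega^1_X\otimes\omega_X^\vee$, we identify a bivector $\pi$ with a twisted 1-form $\theta$.

**Theorem A.** *A non-zero bivector $\pi$ on a Fano 3-fold $X$ is Poisson if and only if it is of at least one of the following types.*

1. ***Closed type.** $\theta=s\alpha$, where $s\in \mathrm H^0(X,\omega_X^\vee)$ and $\alpha$ is a closed rational 1-form.*
2. ***Orbit type.** $\pi=g\,v\wedge w$, where $g$ is a rational function and $v,w$ are global vector fields with $[v,w]\in\{0,v\}$.*
3. ***Ruled type.** $\theta$ is a rational multiple of the pullback of a rational 1-form along a dominant map $X\dashrightarrow S$ to a surface. The general fibre of this map is a rational curve, and two linearly independent global vector fields are tangent to the fibres.*

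Structures of closed type have an explicit normal form. Choose a decomposition $-K_X=\sum m_iL_i$ into non-zero effective classes. Choose sections $g_i$ of $L_i$ and $h$ of $\sum(m_i-1)L_i$, and complex numbers with $\sum\lambda_iL_i=0$. Then
$$\theta=\prod g_i^{m_i}\cdot\Big(\sum\lambda_i\frac{\mathrm dg_i}{g_i}+\mathrm d\frac{h}{\prod g_i^{m_i-1}}\Big).\tag{1}$$
The other two types require $\dim\operatorname{Aut}(X)\ge2$, and the groups $\operatorname{Aut}^0(X)$ are listed in [CPS].

**Corollary B.** *If $\dim\operatorname{Aut}(X)\le1$, then $\operatorname{Pois}(X)$ is the union of the finitely many families (1). In particular its irreducible components are unirational.*

This applies to the general member of 60 families. Appendix A lists the resulting components in Picard rank 2. We do not tabulate the components in the other cases.

**Existence of Poisson structures.** Theorem A also decides which Fano 3-folds are Poisson.

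**Theorem C.** *Every Fano 3-fold outside the 21 families*
$$1.1\text{–}1.10,\quad 2.2,\ 2.4,\ 2.6,\ 2.7,\ 2.9,\ 2.12,\ 2.13,\ 2.17,\ 2.21,\quad 3.1,\ 3.3$$
*has a non-zero Poisson structure. In these families exactly two 3-folds have one: the Mukai–Umemura 3-fold in 1.10, and the member of 2.21 with $\operatorname{Aut}^0(X)=\mathrm{PGL}_2$.*

The rank 1 part is due to [LPT13], and six of the families of higher rank appear in [BFT] on the grounds that they have no bivectors. For 2.9, 2.12, 2.13, 2.17 and 2.21, the tables of [BFT] give spaces of bivectors of dimensions 1, 3, 2, 5 and 8, so there the obstruction is the Jacobi identity.

**On the methods.** Theorem A amounts to the following statement: a Poisson structure is of closed type unless two independent vector fields are tangent to its leaves. We first show that every pseudoeffective divisor on $X$ has a section. This yields a closed form $\alpha$ defining the foliation, and the main task is then to control its divisorial zeros. On a conic bundle, the foliation is either a pullback or a flat connection with anticanonical poles. In the latter case an unwanted zero produces either a second vector field or a curve on which $-K_X$ is not positive. No computer calculations are used.

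**Relation to other works.** We use the rank 1 classification of [CLN, LPT13] and the structure theorem of [LPT18]. The latter leaves aside foliations whose leaves are covered by rational curves, and those are the ones we have to analyse. Producing tangent vector fields from relations between invariant divisors is an idea from [LPT13, §3]. Poisson structures on blowups and projective bundles were studied by Polishchuk [Po]; see [Co] for their relation to Riccati foliations.

**Notation.** We work over $\mathbb C$, and Fano 3-folds are smooth. Families are numbered $\rho.n$ as in [MM81, BFT]. We write $Q$ for the quadric 3-fold. The rulings of $\mathbb F_0=\mathbb P^1\times\mathbb P^1$ are $\mathsf f,\mathsf f'$. On $\mathbb F_1$ we write $\mathsf e$ for the $(-1)$-curve, $\mathsf f$ for the ruling, and $\mathsf h=\mathsf e+\mathsf f$.

## 2. Poisson structures and their foliations

### 2.1. Closed forms and first integrals

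The bivector $\pi\neq 0$ is Poisson if and only if $\theta\wedge\mathrm d\theta=0$. In that case $\theta$ defines a foliation $\mathcal F$ of codimension 1. If $D$ is the divisorial part of the zero scheme of $\theta$, then $K_{\mathcal F}=-D$ and the normal bundle of $\mathcal F$ is $-K_X-D$. We put
$$\mathfrak g=\mathrm H^0(X,\mathrm T_{\mathcal F}).$$

For a 1-form $\gamma$, the vector field $\pi^\sharp\gamma$ corresponds to $\theta\wedge\gamma$. A prime divisor with local equation $g$ is *Poisson* if $\theta\wedge \mathrm dg/g$ is regular. Equivalently, it is $\mathcal F$-invariant or contained in $D$. A *logarithmic form* is a closed rational 1-form with simple poles. The first lemma is immediate from these definitions.

**Lemma 2.1.** *Let $\gamma$ be a logarithmic form whose polar components are Poisson. Then $\pi^\sharp\gamma\in\mathfrak g$, and it is zero if and only if $\theta\wedge\gamma=0$. If the polar components are invariant, then $\pi^\sharp\gamma$ vanishes along $D$.*

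**Lemma 2.2.** *Let $\alpha\ne0$ be a closed rational 1-form on a Fano 3-fold.*

1. *We can write $\alpha=\sum\lambda_j\,\mathrm d\log g_j+\mathrm dh$. Here the $\lambda_j$ are linearly independent over $\mathbb Q$, and the rational functions $g_j$ are multiplicatively independent modulo constants. The functions $g_j^{\pm1}$ and $h$ are regular off the poles of $\alpha$.*
2. *If $\alpha$ pulls back to zero on an irreducible subvariety not contained in its poles, then the $g_j$ and $h$ are constant on that subvariety.*
3. *The divisorial zeros and poles of $\alpha$ are invariant for the foliation it defines.*

*Proof.* The residue divisor of $\alpha$ has zero class. Expand it in a basis $(\lambda_j)$ of the group generated by the residues. The coefficients are independent principal divisors $\operatorname{div}g_j$. The form $\alpha-\sum\lambda_j\mathrm d\log g_j$ has no residues, so it is exact by simple connectivity. This proves (1).

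For (2), take residues on a resolution of the subvariety. They show that the $g_j$ have neither zeros nor poles there, and then $\mathrm dh$ pulls back to zero too. Part (3) follows from (1) at a general point of the divisor. ∎

By (1), the structures of closed type are exactly those in formula (1) of the introduction, and we may take the $g_i$ there to define distinct prime divisors. If $\mathcal F$ is defined by a closed form $\alpha$ without divisorial zeros, then $\theta/\alpha$ is regular, so $\pi$ is of closed type.

A rational first integral $\varphi\colon X\dashrightarrow\mathbb P^1$ is always chosen with irreducible general fibre. Its *fibres* are the members of the associated pencil.

**Lemma 2.3.** *Suppose $\mathcal F$ has a rational first integral $\varphi$. Then it is defined by a closed form without divisorial zeros if and only if at most two fibres are non-reduced.*

*Proof.* The closed rational forms defining $\mathcal F$ are the forms $\varphi^*\beta$. Such a form vanishes along a component of multiplicity $j$ over $t$ if and only if $j(\operatorname{ord}_t\beta+1)\ge2$. If this never happens, then $\beta$ has no zeros, hence at most two poles, and each non-reduced fibre lies over a pole. Conversely, put the non-reduced fibres over $0,\infty$ and take $\mathrm d\log\varphi$. ∎

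### 2.2. Blowups

Let $X\to Y$ be the blowup of a smooth curve $C$ in a smooth 3-fold. Bivectors on $X$ descend to $Y$. A bivector on $Y$ lifts if and only if the pullback of $\theta$ vanishes along the exceptional divisor, that is, if and only if $\theta$ vanishes along $C$. See also [Po, §8].

**Lemma 2.4.** *Let $P=\{x=0\}$ be a smooth invariant surface in a coordinate chart, and write $\theta=A\,\mathrm dx+x\beta$ with $\beta=b\,\mathrm dy+c\,\mathrm dz$. If $A$ vanishes on a curve $C\subset P$, then $\beta$ pulls back to zero on $C$.*

*Proof.* Divide $\theta\wedge\mathrm d\theta=0$ by $x$ and restrict to $P$. This gives
$$cA_y-bA_z=(c_y-b_z)A.$$
If $\beta|_C\ne0$, then $c\partial_y-b\partial_z$ is generically transverse to $C$. Uniqueness for linear differential equations then gives $A|_P=0$. So $\theta/x$ is regular and pulls back to $\beta\neq0$ on $P$, contradicting invariance. ∎

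**Corollary 2.5.** *Suppose $\theta$ vanishes along a smooth curve $C$ contained in a smooth invariant surface. Then the exceptional divisor of the blowup of $C$ is Poisson.*

*Proof.* Take $C=\{x=y=0\}$ above. Then $A$ and $c$ vanish on $C$. In the chart $x=x'y$ the lifted form is
$$A\,\mathrm dx'+x'(A/y+b)\,\mathrm dy+x'c\,\mathrm dz.$$
Its wedge product with $\mathrm dy$ is divisible by $y$. ∎

### 2.3. Results from the literature

**Theorem 2.6** (Mori–Mukai [MM81, MM83]; see also [Ta]). *Every Fano 3-fold $X$ satisfies one of the following.*

*(a) It has Picard rank 1, or is the blowup of a Fano 3-fold of rank 1 in a smooth irreducible curve, or is the blowup of $\mathbb P^3$ in a disjoint line and conic.*

*(b) It has a conic bundle structure $p\colon X\to S$ with $S\in\{\mathbb P^2,\mathbb F_0,\mathbb F_1\}$.*

*In case (b), the pullback of an irreducible curve $B\subset S$ is reduced and has at most two components. If it has two, then $B$ is a smooth connected component of the discriminant, and either component can be blown down over $S$ to a smooth curve.*

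Here the product of $\mathbb P^1$ with a del Pezzo surface of degree at most 7 is regarded as a conic bundle over $\mathbb F_0$.

**Theorem 2.7** ([Jo, CLN, LPT13]). *Let $\pi\neq0$ be a Poisson structure on a Fano 3-fold of Picard rank 1. Then either $\mathcal F$ is defined by a closed form without divisorial zeros, or $D=0$ and $\dim\mathfrak g\ge2$. In index 1, such a $\pi$ exists precisely on the Mukai–Umemura 3-fold.*

For $D=0$ this summarises [LPT13, Table 1]. Members of the rational and logarithmic components satisfy the first alternative [LPT13, §2.5]. Members of the pullback and affine components satisfy the second, by semicontinuity. For $D\ne0$ the foliation has degree at most 1 on $\mathbb P^3$, or is a pencil of hyperplane sections of $Q$ [LPT13, Proposition 3.7], and the first alternative holds.

**Theorem 2.8** ([CP], [LPT18, Theorem 2]). *A foliation whose canonical class is not pseudoeffective is uniruled. A codimension 1 foliation on a Fano 3-fold which has trivial canonical class, is not uniruled, and has no rational first integral is the orbit foliation of a two-dimensional abelian group.*

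## 3. General results

**Proposition 3.1.** *Let $L$ be a pseudoeffective divisor on a Fano 3-fold $X$. Then $\mathrm h^0(L)\ge1$. If equality holds, then the member of $|L|$ is the only effective $\mathbb Q$-divisor numerically equivalent to $L$.*

*Proof.* As $X$ is a Mori dream space [BCHM], some multiple of $L$ is effective. Subtract from $L$ the largest integral divisor contained in all its effective $\mathbb Q$-representatives. This does not affect the statement. Now divide a general member of $|mL|$ by $m$, for $m$ large and divisible. We obtain a representative $\Delta$ with all coefficients less than 1.

We use Mori's list of extremal rays [Mo]. A ray is of fibre type or sweeps out a prime divisor $E$. In the second case a minimal curve $\ell$ has $E\cdot\ell=-1$, unless $E\cong\mathbb P^2$ has normal bundle $\mathcal O(-2)$.

Suppose $L\cdot\ell<0$, and let $a$ be the coefficient of $E$ in $\Delta$. Then $-1\ge L\cdot\ell\ge aE\cdot\ell$. So $E$ is such a plane, $L\cdot\ell=-1$ and $a\ge\frac12$. Let $E_1,\dots,E_k$ be the planes arising in this way, with lines $\ell_i$ and coefficients $a_i$. They are disjoint, so $k<\rho(X)$. If $k>0$ then $\rho(X)\le3$ by [Ts, Proposition 5]. Hence $k\le2$.

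We claim that the effective class $M=L-\frac12\sum E_i$ is nef. It is trivial on each $E_i$. Suppose $M\cdot\ell<0$ for a minimal curve of another ray, sweeping out a divisor $E$ with coefficient $b$ in $\Delta$. Since $L\cdot\ell\ge0$, we have $\kappa=\sum E_i\cdot\ell\ge1$. So $E$ meets some $E_i$, and therefore $E\cdot\ell=-1$. For each such $i$ we have
$$-1=L\cdot\ell_i\ge-2a_i+b.$$
It follows that $M\cdot\ell\ge\kappa b/2-b$. This forces $\kappa=1$, and then $L\cdot\ell=0$. But $L\cdot\ell\ge a_i-b\ge1-a_i>0$. This proves the claim.

The divisor $L-K_X$ is nef and big, so $\mathrm h^0(L)=\chi(L)$. Regard $\chi$ as a polynomial on $\operatorname{Pic}(X)_{\mathbb Q}$. We have $E_i^3=4$, $K_XE_i^2=2$, $K_X^2E_i=1$ and $\mathrm c_2E_i=-3$. Riemann–Roch therefore gives
$$\mathrm h^0(L)=\chi(M)-k/8.$$
If $M=0$, integrality gives $k=0$ and $L=0$, and we are done.

Otherwise put $M'=2M$, and let
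$$u_3=\tfrac16M'^3,\qquad u_2=-\tfrac14K_XM'^2,\qquad u_1=\tfrac1{12}(K_X^2+\mathrm c_2)M'.$$
These numbers are non-negative with $u_1>0$, because $\mathrm c_2\cdot M'\ge0$ by [Ou]. Their sum is the integer $\chi(M')-1$, and
$$\chi(M)=1+u_3/8+u_2/4+u_1/2.$$
If $u_3=0$, this exceeds $5/4$. If $u_3>0$, then $u_2>0$ and
$$0\le \mathrm h^0(K_X+M')=u_3-u_2+u_1-1.$$
So $u_1+u_2+u_3\ge2$, and again $\chi(M)>5/4$. In both cases $\mathrm h^0(L)>1$. ∎

From now until the end of Section 5, $\pi\ne0$ is a Poisson structure on a Fano 3-fold $X$ satisfying
$$\dim\mathfrak g\le1.\tag{$*$}$$
We will prove that $\pi$ is of closed type.

**Proposition 3.2.** *Suppose $\mathcal F$ has no rational first integral. Then it is defined by a closed rational form $\alpha$, unique up to a scalar. In the notation of Lemma 2.2, either*
$$\alpha=\lambda_1\mathrm d\log g_1+\lambda_2\mathrm d\log g_2,\qquad\text{or}\qquad\alpha=\lambda_1\mathrm d\log g_1+\mathrm dh\ \text{ with }\mathrm dh\ne0.$$
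*In the second case, every logarithmic form with Poisson poles is a multiple of $\mathrm d\log g_1$.*

*Proof.* By Theorem 2.8 and $(*)$, the foliation is uniruled. So it is the pullback of a foliation $\mathcal G$ on a rational surface $S$, along a map $\psi\colon X\dashrightarrow S$ with irreducible general fibre [LPT18, §2.3].

As $\mathcal G$ is not a fibration, we may take it reduced and relatively minimal. Then $K_{\mathcal G}$ is pseudoeffective, and its Zariski decomposition $K_{\mathcal G}=K^++K^-$ satisfies $\lfloor K^-\rfloor=0$. These are theorems of Miyaoka and McQuillan; see [Br, Chapters 7 and 8].

Let $H\subset\mathrm T_{\mathcal F}$ be the saturated line bundle tangent to the fibres of $\psi$. Blow up $S$ until no divisor of $X$ is mapped to a point. Over this model, taking determinants in $\mathrm d\psi\colon\mathrm T_{\mathcal F}\to\psi^*\mathrm T_{\mathcal G}$ shows that $H-D-\psi^*K_{\mathcal G}$ is effective. Blowing up a reduced foliation only adds effective divisors to its canonical class. So, returning to $S$,
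$$H\sim\psi^*K_{\mathcal G}+R$$
with $R$ effective and integral.

By Proposition 3.1 and $(*)$, the class $H$ has a unique effective $\mathbb Q$-representative, and it is integral. The class $\psi^*K^+$ is a limit of movable classes. Since $X$ has no small contractions, it is nef, hence semiample. Uniqueness now gives $K^+=0$ and shows that $\psi^*K^-$ is integral.

Represent $K_{\mathcal G}$ by an integral divisor and write $n(K^--K_{\mathcal G})=\operatorname{div}g$. As $\operatorname{Pic}(X)$ is torsion free, $g$ is an $n$th power in $\mathbb C(X)$. It is then an $n$th power in $\mathbb C(S)$, which is algebraically closed in $\mathbb C(X)$. Thus $K^-$ is integral, hence zero.

So $\mathcal G$ is generated by a global vector field $w$. The Zariski closure of its flow is commutative and has a dense orbit. Choose a generically independent vector field $w'$ commuting with $w$. The rational 1-form with values $0,1$ on $w,w'$ is closed, and its pullback is $\alpha$. The quotient of two closed forms defining $\mathcal F$ is a first integral, which gives uniqueness.

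Finally, let $\Lambda$ be the space of logarithmic forms with Poisson poles. The kernel of $\pi^\sharp\colon\Lambda\to\mathfrak g$ lies in $\mathbb C\alpha$. Thus $\dim\Lambda\le2$, and $\dim\Lambda\le1$ if $\alpha$ is not logarithmic. The expression in Lemma 2.2 has at least two terms because there is no first integral. The remaining assertions follow. ∎

## 4. Blowups of Fano 3-folds of Picard rank 1

**Proposition 4.1.** *In case (a) of Theorem 2.6, $\pi$ is of closed type.*

*Proof.* Let $X\to Y$ be the blowup, possibly trivial, and let $\theta_Y,\mathcal F_Y,D_Y$ be the induced objects. Each component of the centre lies in $D_Y$ or is a component of $\operatorname{Sing}\mathcal F_Y$. So a vector field tangent to $\mathcal F_Y$ and vanishing on $D_Y$ lifts to $\mathfrak g$. Such fields therefore form a space of dimension at most 1.

By Theorem 2.7, $\mathcal F_Y$ is defined by a closed form $\alpha$ without divisorial zeros. The degree of its polar divisor, as a multiple of the ample generator, is at most the index of $Y$. In particular it is at most 4. If there is a first integral, it has at most two non-reduced fibres on $Y$, by Lemma 2.3.

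**First step: a first integral with at most one non-reduced fibre on $Y$.** Each exceptional divisor creates at most one more non-reduced fibre on $X$. So Lemma 2.3 applies, unless $X$ is the blowup of $\mathbb P^3$ in a line and a conic and there are three distinct fibres on $\mathbb P^3$ as follows: one is non-reduced, one is singular along the conic, and one is singular along the line.

By the degree bound, the first fibre is $x^2$ or $x^3$ with $x$ linear. By Bézout's theorem the second contains the plane $y=0$ of the conic. It is therefore a cubic $yq$, and the conic is $y=q=0$. The third is $x^3+cyq$ with $c\ne0$. At a point where the line meets $y=0$, this cubic and its differential vanish. Hence $x=q=0$ there, which contradicts the disjointness of the line and the conic.

**Second step: normal forms in the other cases.** Suppose there is a first integral $\varphi$ with two non-reduced fibres, placed over $0$ and $\infty$, and take $\alpha=\mathrm d\log\varphi$. If both fibres were irreducible, their multiplicities $m,n\geq 2$ would be coprime, and the polar degree would be at least $m+n\ge5$. So $\alpha$ has at least three polar components. If there is no first integral, then $\alpha$ has at least three polar components when it is logarithmic. Otherwise it has at least two, with non-zero residues.

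On the other hand, $k$ prime divisors on $Y$ carry $k-1$ independent logarithmic forms. In the cases at hand, those with poles among the poles of $\alpha$ which define $\mathcal F_Y$ are multiples of $\alpha$. Lemma 2.1 therefore shows that these lower bounds are attained.

By the degree bound, there are independent linear forms $x,y$ and a form $q$ of degree $d\in\{1,2\}$ such that, with $t=y/x$ and $w=q/x^d$, the form $\alpha$ is one of
$$\lambda\frac{\mathrm dt}t+\mu\frac{\mathrm dw}w,\qquad \lambda\frac{\mathrm dt}t+\mathrm dw,\qquad \lambda\frac{\mathrm dt}t+\mathrm d\frac wt,\qquad \mathrm dt+\mu\frac{\mathrm dw}w.$$
In the last two forms $d=2$. The polar degree is $d+2$, so either $Y=\mathbb P^3$, or $Y=Q$ and $d=1$. Moreover $q\notin\mathbb C[x,y]$, since a pencil of hyperplane sections has reduced fibres. In every case
$$\alpha=a(t,w)\,\mathrm dt+b(t,w)\,\mathrm dw,$$
with $b$ nowhere zero off the poles.

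**Third step: lifting.** It suffices to show that $s=\theta_Y/\alpha$ vanishes on the centre, for then it lifts to a section of $\omega_X^\vee$. Suppose it does not vanish on a component $C$. Then $\alpha$ vanishes at the general point of $C$, and hence so does $\mathrm dt\wedge\mathrm dw$.

If $d=1$, this forces $Y=Q$, and $C$ lies in the ramification locus of a linear projection, which is a plane section. If $d=2$, then $D_Y=0$. The forms $x,y,q$ cannot be expressed in three variables, because a linear pullback has four independent tangent vector fields. So in coordinates $x,y,z_1,z_2$, the equations $\partial q/\partial z_1=\partial q/\partial z_2=0$ define a line, and this line is $C$.

Suppose first that $t$ takes a constant value $t_0$ on $C$. Then $w$ and $a/b$ take constant values $w_0$ and $c$ there, and the surface
$$q-w_0x^d+cx^{d-1}(y-t_0x)=0$$
is singular along $C$. For $d=1$ this is impossible, as hyperplane sections of $Q$ have isolated singularities. For $d=2$ this equation is a quadratic form in the two equations of $C$, one of which is $y-t_0x$. Then $x,y,q$ can be expressed in three variables, which we have excluded.

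Suppose now that $t$ is non-constant on $C$. By Lemma 2.2(2) there is a first integral $\varphi$. It is a monomial in $t,w$ which is constant on $C$. For $d=1$ the image of $C$ in the plane has degree at most 2, and hence so does $\varphi$. For $d=2$ the function $w|_C$ is a polynomial of degree at most 2 in $t$. So $\varphi^{\pm1}=q/(x^{2-k}y^k)$ with $0\le k\le2$, up to a scalar. In both cases at most one of the fibres over $0,\infty$ is non-reduced, a contradiction. ∎

## 5. Conic bundles

Let $p\colon X\to S$ be as in Theorem 2.6(b). Since $p_*\mathcal O_X=\mathcal O_S$, the bracket descends to a Poisson structure $\pi_S$ on $S$.

**Proposition 5.1.** *If $\pi_S=0$, then $\pi$ is of closed type.*

*Proof.* Here $\mathcal F=p^*\mathcal G$ for a foliation $\mathcal G$ on $S$. The map $p$ is equidimensional and smooth in codimension 1. So it suffices to define $\mathcal G$ by a closed form without divisorial zeros. The relative tangent line bundle has class $D+p^*K_{\mathcal G}$, so $(*)$ gives $\mathrm h^0(K_{\mathcal G})\le1$.

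Suppose $K_{\mathcal G}$ is not effective. Then it is negative on a ruling or on the class of a line. A non-invariant curve $\ell$ has $K_{\mathcal G}\cdot\ell+\ell^2\ge0$ tangencies with $\mathcal G$. So $\mathcal G$ is a ruling or comes from a pencil of lines in $\mathbb P^2$. All its fibres are reduced, and we conclude as in Lemma 2.3.

Otherwise $K_{\mathcal G}=0$, or $S=\mathbb F_1$ and $K_{\mathcal G}=k\mathsf e$ with $k\ge0$. So $\mathcal G$ comes from a vector field $w$ with isolated zeros on $\mathbb P^2$ or $\mathbb F_0$. There is a commuting field $w'$ with $w\wedge w'\ne0$: on $\mathbb P^2$ square the regular matrix defining $w$, and on $\mathbb F_0$ take one of the two components of $w$. Dividing the twisted 1-form corresponding to $w$ by $w\wedge w'$ gives a closed form without divisorial zeros.

On $\mathbb F_1$, the numerator vanishes to order $1-k\le1$ along $\mathsf e$. If it does vanish, then $w$ vanishes at the blown-up point, and so does the denominator. So there is no zero along $\mathsf e$ either. ∎

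### 5.1. Setting up the Riccati case

Now assume $\pi_S\neq0$, and let $\Sigma\in|-K_S|$ be its zero divisor. Over $S\setminus\Sigma$, the Hamiltonian vector fields of local coordinates on $S$ project to a frame. So $p$ is smooth there, and $\mathcal F$ is a flat connection on a $\mathbb P^1$-bundle. We write $\Gamma\subset\mathrm{PGL}_2$ for its monodromy group and $z$ for a flat fibre coordinate.

Call an irreducible curve $B\subset S$ *special* if some component of $p^{-1}(B)$ is invariant. Special curves lie in $\Sigma$.

**Lemma 5.2.**

1. *Every component of the preimage of a special curve is Poisson.*
2. *The classes of the special curves satisfy at most one linear relation.*
3. *If $\Sigma$ is reduced and all its components are special, then no two-dimensional group of automorphisms of $S$ preserves $\Sigma$.*
4. *If $S=\mathbb F_1$ and $\mathsf e\not\subset\Sigma$, then no special curve meets $\mathsf e$.*

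*Proof.* For (1), if there is a second component, blow it down and apply Corollary 2.5.

By (1), a rational 1-form $\gamma$ on $S$ with logarithmic poles along special curves gives an element $\pi^\sharp p^*\gamma$ of $\mathfrak g$, whether or not $\gamma$ is closed. This element projects to $\pi_S^\sharp\gamma$, so the assignment is injective. This proves (2). It also proves (3), because there every vector field tangent to $\Sigma$ is of the form $\pi_S^\sharp\gamma$.

For (4), note that $\Sigma\cdot\mathsf e=1$. So $\Sigma$ meets $\mathsf e$ transversally, at one point of a component $B$. The discriminant lies in $\Sigma$, hence $T=p^{-1}(\mathsf e)$ is smooth. A section $c$ of $T\to\mathsf e$ satisfies $0<-K_X\cdot c=c^2+1$. So $T$ has no negative section, and $T\cong\mathbb P^1\times\mathbb P^1$.

The horizontal rulings of $T$ have anticanonical degree 1, so $\theta$ pulls back to zero on them. Choose coordinates $u,v$ on $S$ with $B=\{u=0\}$ and $\mathsf e=\{v=0\}$. Choose a fibre coordinate $y$ which is constant on those rulings. The coefficient of $\mathrm du$ in $\theta$ vanishes on $T$. The coefficient of $\mathrm dy$ is $\{u,v\}$, which is $u$ times a unit. Lemma 2.4, applied to the curve $u=v=0$, shows that $p^{-1}(B)$ is not invariant. ∎

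By (2), there are at most two special curves on $\mathbb P^2$. On a ruled surface there are at most three, and at most two of them lie in one ruling. Their sum is at most $\Sigma$. So if there are three, their classes are, up to symmetry,
$$\begin{aligned}\mathbb F_0:&\quad(\mathsf f,\mathsf f,\mathsf f'),\ (\mathsf f,\mathsf f',\mathsf f+\mathsf f');\\ \mathbb F_1:&\quad(\mathsf f,\mathsf f,\mathsf e),\ (\mathsf f,\mathsf f,\mathsf h),\ (\mathsf f,\mathsf e,\mathsf h),\ (\mathsf f,\mathsf e,\mathsf h+\mathsf f).\end{aligned}\tag{2}$$
The only other numerical possibility, $(\mathsf f,\mathsf h,\mathsf h)$, is excluded by (4).

*Three special curves have no common point.* This could only happen for the last triple in either row of (2), and these triples make up all of $\Sigma$. On $\mathbb F_0$ we would have the diagonal and the two rulings through one of its points. On $\mathbb F_1$ we would have a conic and a tangent line, blown up at the point of tangency. Both are preserved by a Borel subgroup of $\mathrm{PGL}_2$, contrary to (3).

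### 5.2. Transcendental leaves

**Proposition 5.3.** *If $\mathcal F$ has no rational first integral, then the form $\alpha$ of Proposition 3.2 has no divisorial zeros.*

*Proof.* The zeros and poles of $\alpha$ on a general conic sweep out invariant divisors. If there were three of them, the cross-ratio with these three points would be an algebraic first integral. So on a general conic $\alpha$ has two simple poles or one double pole, and no zeros.

Suppose $\alpha$ vanishes along a prime divisor $P$. Then $P$ lies over a special curve $B_0$. By Lemma 2.2, both functions in Proposition 3.2 are constant on $P$. Restricting them to a general conic shows that one of the following holds.

- *Some non-constant monomial $g$ in the $g_j$ comes from $S$.* The components of $\operatorname{div}g$ are special and differ from $B_0$. They give the only relation between special curves.
- *The function $h$ comes from $S$, and $g_1$ does not.* By Proposition 3.2 there is no relation between special curves. A polar curve $B=\{u=0\}$ of $h$ is special and differs from $B_0$. The rational section $s=\theta/\alpha$ vanishes at least twice along $p^{-1}(B)$. Since $\theta\wedge\mathrm du\wedge\mathrm dv=s\lambda_1\,\mathrm d\log g_1\wedge\mathrm du\wedge\mathrm dv$ represents $\pi_S$, we get $2B\le\Sigma$.

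In either case we have a pencil on $S$ with $B_0$ inside a member. The classes of the components of $\operatorname{div}g$, respectively of the poles of $h$, span a subspace not containing $[B_0]$. Thus $\rho(S)=2$, and these classes are multiples of a primitive nef class $M$. Moreover $\Sigma-B_0$ contains two such curves, counted with multiplicity.

If $M^2=0$, then $M$ is a ruling and $[B_0]=M$, which is impossible. So $M^2>0$, and $-K_S-2M$ is effective and non-zero. This forces $S=\mathbb F_1$ and $M=\mathsf h$. Then $\Sigma$ consists of the fibre $B_0$ and two irreducible curves of class $\mathsf h$, contradicting Lemma 5.2(4). ∎

### 5.3. Algebraic leaves

Let $\varphi$ be a first integral. Over $S\setminus\Sigma$ we have $\varphi=r(z)$ for a $\Gamma$-invariant rational function $r$. The general fibre of $\varphi$ is irreducible, so $\Gamma$ is finite and $r$ is the quotient map by $\Gamma$. A horizontal component of a fibre can be multiple only over a branch value of $r$.

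Let $\gamma_B\in\Gamma$ denote the monodromy around an irreducible curve $B$.

**Lemma 5.4.**

1. *If $\gamma_B\neq1$, then every component of $p^{-1}(B)$ lies in a fibre of $\varphi$ over a branch value. In particular $B$ is special.*
2. *If $\gamma_B=1$, then $z$ is meromorphic near the general conic over $B$. If this conic consists of two lines and $z$ is constant on each, then the two values agree.*

*Proof.* Let $x$ be a general point of a component of $p^{-1}(B)$. As $p^*B$ is reduced, a small transverse disc through $x$ maps isomorphically to a disc transverse to $B$. Along it, $z$ tends to a point of $r^{-1}(\varphi(x))$, and $\gamma_B$ fixes this point. If $\gamma_B\ne1$, then $\varphi(x)$ is a branch value. This proves (1).

In (2), $z$ is single-valued and satisfies $r(z)=\varphi$, so it is meromorphic. Over a general transverse disc, the two lines are $(-1)$-curves $\ell,\ell'$. Suppose the values differ, and normalise them to $0,\infty$. Then
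$$\operatorname{div}z=c_0-c_\infty+a\ell-b\ell',$$
where $c_0,c_\infty$ are sections and $a,b\ge1$. Intersecting with $\ell$ gives $0\le1-a-b$, a contradiction. ∎

**Proposition 5.5.** *If $\Gamma\ne1$, then $\varphi$ has at most two non-reduced fibres.*

*Proof.* Let $\Sigma^+$ be the union of the curves with $\gamma_B\ne1$. Then $\Gamma$ is a quotient of $\pi_1(S\setminus\Sigma^+)$. We first check that this group is cyclic.

On $\mathbb P^2$ the curve $\Sigma^+$ has degree at most 3 and at most two components, and the assertion is classical. On a ruled surface, $\Sigma^+$ meets a general fibre in at most two points. If it contains at most one fibre, then the fundamental group of the punctured general fibre surjects [No, Lemma 1.5]. If it contains two fibres, then by (2) its complement is an $\mathbb A^1$- or $\mathbb P^1$-bundle over $\mathbb C^*$.

So $r$ has two branch values. A non-reduced fibre over another value $t$ has a vertical component, lying over a special curve $B_0\not\subset\Sigma^+$. By Lemma 5.4, this component singles out one point of $r^{-1}(t)$ over each general point of $B_0$. That point has trivial stabiliser. Hence *the monodromy along $B_0\setminus\Sigma^+$ is trivial*.

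Also $\mathrm H_1(S\setminus\Sigma^+,\mathbb Z)\ne0$, so the classes of the components of $\Sigma^+$ are not part of a basis of $\operatorname{Pic}(S)$. Since $\Sigma^++B_0\le\Sigma$, and using (2), four possibilities remain.

- $S=\mathbb P^2$, $\Sigma^+$ is a conic and $B_0$ is a line. Trivial monodromy along $B_0$ forces the line to be tangent. This contradicts Lemma 5.2(3).
- $S=\mathbb F_1$, $\Sigma^+$ is irreducible of class $2\mathsf h$, and $B_0$ is a fibre. This contradicts Lemma 5.2(4).
- $\Sigma^+$ consists of two fibres and $B_0$ is a section. Then the monodromy along $B_0$ is non-trivial.
- $\Sigma^+$ has components of classes $\mathsf e$ and $\mathsf h+\mathsf f$, and $B_0$ is a fibre. Trivial monodromy along $B_0$ forces the three curves to have a common point, which we have excluded. ∎

**Proposition 5.6.** *If $\Gamma=1$, then $\varphi$ has at most two non-reduced fibres.*

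*Proof.* Suppose the fibres over three distinct points $t_1,t_2,t_3$ are non-reduced. They have vertical components $P_i$ of multiplicities $j_i\ge2$. By Lemma 5.4(2) these lie over three distinct curves $B_i$, which form one of the triples (2).

**First step: passing to a $\mathbb P^1$-bundle.** The fibres of $\varphi$ have degree 1 on conics. So the two lines of a singular conic are not numerically equivalent, and each component of the discriminant has reducible preimage. Blow down one component over each, keeping the $P_i$. We obtain a $\mathbb P^1$-bundle $X'\to S$.

On $X'$ the pencil is given by sections $s_t$ of a rank 2 bundle $\mathcal E$ on $S$. The divisorial zero locus of $s_{t_i}$ is $j_iB_i$, and the other $s_t$ have no divisorial zeros. Let $Z$ be the zero divisor of $s_0\wedge s_\infty$. The form $s_0\mathrm ds_\infty-s_\infty\mathrm ds_0$ on $X'$ has divisorial zero locus $\sum(j_i-1)P_i$. Restricting it to the conics and comparing with $\pi_S$ gives $Z-\sum(j_i-1)B_i\le\Sigma$. Hence
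$$Z=\sum j_iB_i+Z',\qquad 0\le Z'\le\Sigma-\sum B_i.\tag{3}$$

Let $F$ be a fibre of class $\mathsf f$. A non-zero section of $\mathcal E|_F$ with $m$ zeros defines a section $c\subset X'$ over $F$ with
$$-K_{X'}\cdot c=2+Z\cdot\mathsf f-2m.\tag{4}$$
Since $X$ is Fano, this number is positive unless $c$ is one of the blown-up curves. In that case let $\mathcal O(a)\oplus\mathcal O(b)$, with $a\ge b$, be its normal bundle. The exceptional divisor has a section of anticanonical degree $b+2$, so $a,b\ge-1$. Thus (4) is always non-negative, and it is positive for general $F$.

**Second step: one fibre and two sections.** Suppose $B_1$ is a fibre and $B_2,B_3$ are sections. Then $Z\cdot\mathsf f=j_2+j_3$ by (3). The restrictions of $s_{t_2}$ and $s_{t_3}$ to $B_1$ are non-zero and proportional. The curves $B_2,B_3$ meet $B_1$ in distinct points, so these restrictions have $m\ge j_2+j_3$ zeros. Then (4) is at most $2-j_2-j_3<0$, a contradiction.

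**Third step: two fibres and one section.** Suppose $B_1,B_2$ are fibres and $B_3$ is a section. Then $Z'\cdot\mathsf f\le1$. Applying (4) to $s_{t_3}$ on a general fibre gives $2+Z'\cdot\mathsf f-j_3\ge1$. So $j_3=2$ and $Z\cdot\mathsf f=3$.

The map $\mathcal O_S(2B_3)\to\mathcal E$ defined by $s_{t_3}$ vanishes nowhere, since otherwise some fibre would have $m\ge3$ in (4). So it is a subbundle.

As $Z'\cdot\mathsf f=1$, the divisor $Z'$ contains a section $B_4$, possibly equal to $B_3$. By (3), the classes of $B_3,B_4$ are $(\mathsf f',\mathsf f')$, $(\mathsf e,\mathsf e)$ or $(\mathsf e,\mathsf h)$ in some order. So $B_3\cdot B_4\le0$.

For $t\ne t_3$, the image of $s_t$ in $\mathcal E/\mathcal O_S(2B_3)$ vanishes on $Z-2B_3$, which contains $B_4$. So $s_t|_{B_4}$ is a section of the line bundle $\mathcal O_{B_4}(2B_3)$, of degree at most 0. For $i=1,2$, the section $s_{t_i}$ vanishes at $B_i\cap B_4$, hence on all of $B_4$. The pencil then has a fixed component, a contradiction. ∎

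## 6. Proofs of the main results

*Proof of Theorem A.* In each of the three types the kernel of $\theta$ is integrable, so $\pi$ is Poisson.

Conversely, let $\pi$ be Poisson. If $\dim\mathfrak g\le1$, then $\pi$ is of closed type. This follows from Theorem 2.6, Lemma 2.3 and Propositions 4.1, 5.1, 5.3, 5.5 and 5.6.

Otherwise $\mathfrak g$ has a two-dimensional subalgebra, with a basis $v,w$ such that $[v,w]\in\{0,v\}$. If $v\wedge w\neq0$, then $\pi$ is of orbit type. If $v\wedge w=0$, then $v,w$ are sections of a saturated line bundle in $\mathrm T_{\mathcal F}$. This line bundle has positive degree on general complete intersection curves, so its leaves are rational curves [BM]. The foliation $\mathcal F$ contains these curves, so it descends to the surface parametrising them. Thus $\pi$ is of ruled type. ∎

*Proof of Corollary B.* Only the closed type can occur. The class $-K_X$ has finitely many decompositions into non-zero effective classes. For each of them, (1) is a polynomial map on the vector space of triples $(g,\lambda,h)$. ∎

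**Example 6.1.** The hypothesis in Corollary B is sharp. The 3-fold
$$x_0y_0^2+x_1y_1^2+x_2y_2^2=0$$
in $\mathbb P^2\times\mathbb P^2$ belongs to family 2.24 and has $\operatorname{Aut}^0=\mathbb G_{\mathrm m}^2$. The closures of the general orbits form the pencil spanned by the three monomials. It has three non-reduced fibres, and the foliation has normal bundle $\mathcal O(2,1)=\omega_X^\vee$. So $D=0$, and by Lemma 2.3 the wedge product of the two vector fields is not of closed type.

*Proof of Theorem C.* Appendix B gives a Poisson structure on every member of the 84 families. Families 1.1–1.10 are covered by Theorem 2.7.

By [CPS], the members of the other eleven families satisfy $\dim\operatorname{Aut}(X)\le1$, with one exception: the member of 2.21 with $\operatorname{Aut}^0=\mathrm{PGL}_2$. There a Borel subgroup has two-dimensional orbits and gives a structure of orbit type.

For the remaining members we apply Corollary B. It suffices to show that every anticanonical divisor is reduced and has linearly independent components, since (1) is then zero. For Picard rank 2 this is checked in Appendix A.

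For 3.1 and 3.3, recall that a prime divisor is either nef or the exceptional divisor of an extremal ray. In both families the three hyperplane classes form a basis generating the nef cone, and $-K_X=(1,1,1)$. Family 3.1 has no exceptional divisors. Those of 3.3 have classes $\pm(1,-1,0)+(0,0,2)$, and their last coordinate prevents them from occurring in an anticanonical divisor. So the classes of the components have disjoint supports in this basis, and are independent. ∎

## Appendix A. Components in Picard rank 2

The Fano 3-folds with $\rho=2$ and $\dim\operatorname{Aut}(X)\le1$ are the members of 2.1–2.26, except for one member in each of 2.21, 2.24 and 2.26 [CPS]. Let $A,B$ be the generators of the nef cone, which form a basis of $\operatorname{Pic}(X)$. The middle columns below are read off from the two extremal contractions [MM81, MM83]. The last column lists varieties parametrising the irreducible components of $\mathbb P(\operatorname{Pois}(X))$.

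| $X$ | $-K_X$ | exceptional divisors | components |
|---|---|---|---|
| 2.2, 2.6 | $A+B$ | none | none |
| 2.4, 2.9 | $A+B$ | $3A-B$ | none |
| 2.7, 2.13 | $A+B$ | $2A-B$ | none |
| 2.12 | $A+B$ | $3A-B,\ 3B-A$ | none |
| 2.17 | $A+B$ | $2A-B,\ 3B-A$ | none |
| 2.21 | $A+B$ | $2A-B,\ 2B-A$ | none |
| 2.1, 2.3, 2.5, 2.10, 2.14 | $A+B$ | $A-B$ | a point |
| 2.8, 2.11, 2.16, 2.20 | $A+B$ | $A-B$ | $\mathbb P^2$ |
| 2.15, 2.19, 2.22 | $A+B$ | $B-A,\ 3A-B$ | $\operatorname{Gr}(2,4)$ |
| 2.23 | $A+B$ | $B-A,\ 2A-B$ | $\operatorname{Gr}(2,5)$ and $\mathbb P^4$ |
| 2.26 | $A+B$ | $B-A,\ 2A-B$ | $\operatorname{Gr}(2,5)$ and $\mathbb P^5$ |
| 2.18 | $2A+B$ | none | $\mathbb P^2\times\mathbb P^1$ |
| 2.24 | $2A+B$ | none | $\mathbb P^2\times\mathbb P^2$ |
| 2.25 | $2A+B$ | $2A-B$ | $\operatorname{Gr}(2,4)\times\mathbb P^1$ and a point |

To obtain the last column, write $-K_X$ as a sum of nef and exceptional classes in all possible ways and apply (1).

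In the first six rows the only non-trivial decompositions are $A+B$ and, for 2.21, the sum of the two exceptional classes. They have independent summands.

In the other rows, a decomposition $-K_X=L+L+R$ gives the forms $f(g\,\mathrm dh-h\,\mathrm dg)$, parametrised by $\operatorname{Gr}(2,\mathrm H^0(L))\times|R|$. We have $L=B$ in the two rows with exceptional class $A-B$. We have $L=A$ in the last six rows, and also $L=B$ for 2.25.

Further non-zero forms occur only for 2.23 and 2.26. These are blowups of $Q$ in a curve lying in a hyperplane $x=0$. With $E=2A-B$ and $E'=B-A$, the remaining decompositions that contribute are
$$B+E+E',\qquad A+E+2E',\qquad 2E+3E'.$$
They give the forms $x\,\mathrm dq-2q\,\mathrm dx$ with $q\in\mathrm H^0(B)/\langle x^2\rangle$. Here $\mathrm h^0(B)$ is 6 for 2.23 and 7 for 2.26.

## Appendix B. Poisson structures on the 84 families

On a 3-fold $Y$, take independent sections $g,h$ of a line bundle $L$ and a non-zero section $f$ of $-K_Y-2L$. The form $f(g\,\mathrm dh-h\,\mathrm dg)$ is Poisson. By §2.2, it lifts to the blowup of any smooth curve contained in $\{f=0\}\cup\{g=h=0\}$. The descriptions in [MM81, MM83] then give the following table, in which the centre may be empty.

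| $Y$ | $L$ | centre lies in | families |
|---|---|---|---|
| even index | $-\frac12K_Y$ | $g=h=0$ | 1.11–1.15, 1.17, 2.1, 2.3, 2.5, 2.10, 2.11, 2.14, 2.16, 2.19, 2.20, 2.22, 2.25–2.27, 2.30, 2.32, 3.7, 3.11, 3.16, 3.23, 4.1 |
| $\mathbb P^3$ | $\mathcal O(1)$ | a quadric and a line | 2.15, 2.28, 3.6, 3.12, 3.18 |
| $Q$ | $\mathcal O(1)$ | a hyperplane and a plane section | 1.16, 2.23, 2.29, 2.31, 3.10, 3.15, 3.20 |
| $\mathbb P^1\times\mathbb P^2$ | $\mathcal O(1,0)$ | $f=0$ | 3.5, 3.8, 3.17, 3.21, 3.22, 3.24, 4.5 |
| 2.32 | $\mathcal O(1,0)$ | $f=0$ | 3.13, 4.7 |
| $(\mathbb P^1)^3$ | $\mathcal O(0,0,1)$ | a $(1,1,0)$-divisor | 4.3, 4.6, 4.8, 4.13 |
| split $\mathbb P^1$-bundle over $\mathbb P^2$ or $\mathbb F_0$ | a line or ruling of the base | one of the two disjoint sections | 3.9, 3.14, 3.19, 4.2 |
| 2.8, 2.18, 2.24 | as in Appendix A | $g=h=0$ | 2.8, 2.18, 2.24, 3.4 |
| 2.29 | hyperplanes through the conic | the exceptional divisor | 4.4, 5.1 |
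| 3.2 | $\mathcal O(1,0)$ | no centre | 3.2 |

In the last row $-K_Y=E+\mathcal O(2,1)$, where $E$ is the exceptional divisor.

The families 2.33–2.36, 3.25–3.31, 4.9–4.12, 5.2 and 5.3 are toric, and carry the wedge product of two toric vector fields. The families with $\rho\ge6$ are products of $\mathbb P^1$ with a del Pezzo surface, and carry the Poisson structures of that surface.
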